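\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\pd}{\partial}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\wF}{{\widehat F}}
\newcommand{\wcF}{{\widehat{\mathcal F}}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bu}{{\mathbf e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The Quadratic Recursion for Stable Graphs]
{A Direct Approach to the Quadratic Recursion for Stable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quadratic recursion of Wang and Zhou for sums of
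stable graphs, which is the combinatorial form of the holomorphic anomaly equation.
We pair the recursion with a fixed graph by counting isomorphisms.
The symmetry factors then disappear, and both sides count the same pairs of legs.
The argument covers every genus and every number of legs, with or without labels.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sums over stable graphs appear in topological string theory as solutions of
the holomorphic anomaly equation of Bershadsky, Cecotti, Ooguri and Vafa \cite{bcov}.
In the form used by Grimm, Klemm, Mari\~no and Weiss \cite{gkmw},
this equation expresses the derivative of a free energy with respect to the propagator
through free energies of lower genus.
Wang and Zhou \cite{wz} showed that it comes from an identity between the graphs themselves.
They considered the formal sums
\[
\wcF_{g,n}=\sum_{\Gamma}\frac{\Gamma}{|\Aut(\Gamma)|}
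\]
over connected stable graphs of genus $g$ with $n$ legs,
an operator $K$ which cuts an edge, and an operator $\cD$ which adds a leg.
Their main theorem \cite[Theorems 2.1 and 2.2]{wz} is the recursion
\begin{equation}\label{main}
K\wcF_{g,n}=\frac12\biggl(\cD\cD\wcF_{g-1,n}
+\sum_{\substack{g_1+g_2=g\\ n_1+n_2=n}}\cD\wcF_{g_1,n_1}\,\cD\wcF_{g_2,n_2}\biggr).
\end{equation}

The difficulty in \eqref{main} lies in the coefficients,
because $K$ and $\cD$ change the automorphism group of a graph.
In \cite{wz} the groups are compared through auxiliary graphs with dotted edges,
by computing orbits and indices of stabilizers.
This is done separately for a loop, for any other non-separating edge,
and for a separating edge,
with correction factors when the two ends of the edge can be exchanged.
A fourth computation treats $\cD$.
The version for labelled graphs is stated with its proof omitted.

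The shortest related argument that we know is an earlier one of Artamkin.
He showed that generating series of modular graphs satisfy Burgers equations \cite{ar1,ar2},
which are the numerical counterpart of Theorem \ref{thm-cut} below.
He also obtained a recurrence of holomorphic anomaly type for polynomials
that enumerate stable graphs without legs \cite{ar2}.
His proof of the Burgers equations \cite[\S 2]{ar2} has three steps.
Derivatives are rewritten as sums over marked graphs, which is an orbit-stabilizer identity.
A gluing map of degree one or two then gives a heat equation for the series of all graphs.
Finally the exponential formula leads back to connected graphs.
Fiorenza \cite{fi} explains such steps in general by means of coverings of groupoids.

In this paper we avoid comparing automorphism groups.
Let $\langle\Gamma,\Delta\rangle$ be the number of isomorphisms from $\Gamma$ to $\Delta$.
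Then $\langle\wcF_{g,n},\Delta\rangle$ is always $0$ or $1$.
Under this pairing, cutting an edge of $\Gamma$ amounts to joining two legs of $\Delta$,
and adding a leg to $\Gamma$ amounts to removing a leg from $\Delta$.
So if we multiply \eqref{main} by $2$ and pair it with $\Delta$, each side becomes
\begin{quote}
{\em the number of ordered pairs of legs of $\Delta$ whose joining gives
a connected graph of genus $g$ with $n$ legs.}
\end{quote}
The proof uses no orbits or stabilizers, no sums over marked graphs,
and no generating series or exponential formula.
Loops, multiple edges and isomorphic components need no separate treatment.
No result from the literature is assumed.

The pairing itself is well known.
Hoffman \cite[\S 2]{ho} used it for rooted trees, where he deduced from the
orbit-stabilizer theorem that growth and pruning are adjoint;
this is the closest precedent for our treatment of $\cD$.
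For graph complexes see Conant and Vogtmann \cite{cv},
and Brown, Hu and Panzer \cite[Lemma 4.13]{bhp},
who write the pairing as a signed count of isomorphisms.
The removal of a leg is also standard:
it is the combinatorial form of Knudsen's contraction \cite{kn}, see \cite[\S 8]{acp}.
Our contribution is the reduction of \eqref{main} to the above count by these tools.

Section \ref{sec2} contains the complete proof of \eqref{main}.
In Section \ref{sec3} we carry it over to labelled graphs.
In Section \ref{sec4} we recall how the holomorphic anomaly equation follows.

\section{Isomorphisms of Stable Graphs and the Abstract Recursion}\label{sec2}

In this section we fix the definitions, move the operators across the pairing,
and deduce the recursion.

\subsection{Stable graphs and abstract $n$-point functions}

A {\em graph} $\Gamma$ consists of
a finite nonempty set $V(\Gamma)$ of vertices, each with a genus $g_v\in\mathbb Z_{\geq0}$;
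a finite set of half-edges, each attached to a vertex;
and a set $E(\Gamma)$ of disjoint unordered pairs of half-edges, called {\em edges}.
The unpaired half-edges are the {\em legs}, and they form a set $L(\Gamma)$.
(In \cite{wz} edges and legs are called internal and external edges.)
An {\em isomorphism} is a bijection on vertices and on half-edges which preserves
genera, attachments and edges.
It may permute the legs, and it may exchange the two halves of a loop.

All graphs below are {\em stable}: $2g_v-2+\val(v)>0$ at each vertex $v$,
where $\val(v)$ is the number of half-edges at $v$.
A connected graph has {\em type} $(g,n)$ if it has $n$ legs and its genus
$\sum_v g_v+|E(\Gamma)|-|V(\Gamma)|+1$ equals $g$.
Since $\sum_v(2g_v-2+\val(v))=2g-2+n$,
there are finitely many isomorphism classes of each type,
and none unless $g\geq 0$ and $2g-2+n>0$.
We call such a pair $(g,n)$ stable.

Let $\cV$ be the $\mathbb Q$-vector space whose basis is the set of
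isomorphism classes of graphs, with disjoint union as product.

\begin{Definition}[\cite{wz}]
The element $\wcF_{g,n}\in\cV$ is the sum of $\Gamma/|\Aut(\Gamma)|$
over the classes of connected graphs of type $(g,n)$. We write $\wcF_g=\wcF_{g,0}$.
\end{Definition}

For unstable $(g,n)$ the sum is empty and $\wcF_{g,n}=0$.

\subsection{Operators on stable graphs and their reversals}\label{sec-op}

For $e\in E(\Gamma)$, let $\Gamma_e$ be the graph with the same vertices and half-edges
as $\Gamma$ and with edge set $E(\Gamma)\setminus\{e\}$.
The edge-cutting operator is $K\Gamma=\sum_e\Gamma_e$.
In the other direction, for distinct legs $a,b$ of a graph $\Delta$,
let $\Delta^{ab}$ be obtained by adding $\{a,b\}$ to $E(\Delta)$.

A {\em site} of $\Gamma$ is a vertex, an edge or a leg.
For each site $s$ we form a graph $\Gamma+s$ with a new leg $*$ by one of three moves.
\begin{itemize}
\item[(V)] If $s$ is a vertex, attach $*$ to $s$.
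\item[(E)] If $s=\{p,q\}$ is an edge, add a vertex $w$ of genus $0$ with half-edges $*,x,y$,
and replace $s$ by the edges $\{p,x\}$ and $\{q,y\}$.
\item[(L)] If $s$ is a leg at $v$, move it to a new vertex $w$ of genus $0$,
attach $*$ to $w$, and add an edge $\{x,y\}$ with $x$ at $v$ and $y$ at $w$.
\end{itemize}
\begin{center}
\begin{tikzpicture}[font=\scriptsize,
  vx/.style={draw,circle,inner sep=0pt,minimum size=4mm}]
\node at (-1,0) {(E)};
\node[vx] (a) at (0,0) {}; \node[vx] (b) at (1.6,0) {};
\draw (a) -- node[pos=.2,above]{$p$} node[pos=.8,above]{$q$} (b);
\node at (2.6,0) {$\longrightarrow$};
\node[vx] (c) at (3.6,0) {}; \node[vx] (w) at (5.2,0) {$0$}; \node[vx] (d) at (6.8,0) {};
\draw (c) -- node[pos=.2,above]{$p$} node[pos=.8,above]{$x$} (w);
\draw (w) -- node[pos=.2,above]{$y$} node[pos=.8,above]{$q$} (d);
\draw (w) -- (5.2,0.45) node[above]{$*$};
\node at (-1,-1.2) {(L)};
\node[vx] (e) at (0,-1.2) {};
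\draw (e) -- node[above]{$s$} (0.9,-1.2);
\node at (2.6,-1.2) {$\longrightarrow$};
\node[vx] (f) at (3.6,-1.2) {}; \node[vx] (u) at (5.2,-1.2) {$0$};
\draw (f) -- node[pos=.2,above]{$x$} node[pos=.8,above]{$y$} (u);
\draw (u) -- node[above]{$s$} (6.1,-1.2);
\draw (u) -- (5.2,-0.75) node[above]{$*$};
\end{tikzpicture}
\end{center}
These moves preserve stability, the number of components and the genus.
The operator $\pd$ sums $\Gamma+s$ over vertices and edges, $\gamma$ sums it over legs,
and $\cD=\pd+\gamma$ sums it over all sites.

To reverse the moves, let $\Delta$ be connected and not of type $(0,3)$ or $(1,1)$,
and let $a$ be a leg at a vertex $w$.
\begin{itemize}
\item If $w$ is not trivalent of genus $0$, undo (V) by deleting $a$.
Stability could fail only if $w$ were univalent of genus $1$,
and then $\Delta$ would have type $(1,1)$.
\item If $w$ is trivalent of genus $0$, it is not the only vertex, because of the excluded types.
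So at least one of its two other half-edges leads to another vertex.
If both do, undo (E). Otherwise the remaining one is a leg, and we undo (L).
The surviving vertices keep their valences.
\end{itemize}
Without making any choice we have obtained a connected stable graph $\Delta-a$ of the same genus,
and a site $s_a$ of it, such that $\Delta=(\Delta-a)+s_a$ with $a$ as the new leg.
For $\Delta=\Gamma+s$ and $a=*$ the procedure returns $\Gamma$ and $s$,
because (V) never turns a stable vertex into a trivalent vertex of genus $0$.

\subsection{Counting isomorphisms}

Let $\langle\Gamma,\Delta\rangle$ be the number of isomorphisms $\Gamma\to\Delta$,
and extend it linearly in $\Gamma$.
For $A\in\cV$, the number $\langle A,\Delta\rangle$ is $|\Aut(\Delta)|$ times
the coefficient of $\Delta$ in $A$.
Hence these numbers determine $A$, and
\begin{equation}\label{one}
\langle\wcF_{g,n},\Delta\rangle=
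\begin{cases}
1&\text{if $\Delta$ is connected of type $(g,n)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Lemma}\label{lem-pair}
For $A,B\in\cV$ and every graph $\Delta$,
\begin{align}
\langle KA,\Delta\rangle&=\sum_{\{a,b\}}\langle A,\Delta^{ab}\rangle,\label{adjK}\\
\langle AB,\Delta\rangle&=\sum_{(\Delta_1,\Delta_2)}
\langle A,\Delta_1\rangle\langle B,\Delta_2\rangle.\label{adjP}
\end{align}
Here $\{a,b\}$ runs over the two-element subsets of $L(\Delta)$,
and $(\Delta_1,\Delta_2)$ over the ordered divisions of the set of components of $\Delta$
into two nonempty parts.
If $\Delta$ is connected and not of type $(0,3)$ or $(1,1)$, then also
\begin{equation}\label{adjD}
\langle\cD A,\Delta\rangle=\sum_{a\in L(\Delta)}\langle A,\Delta-a\rangle.
\end{equation}
\end{Lemma}

\begin{proof}
By linearity we may take $A=\Gamma$ and $B=\Gamma'$ to be graphs.

Both sides of \eqref{adjK} count the bijections from the vertices and half-edges of $\Gamma$
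to those of $\Delta$ which preserve genera and attachments,
and which carry $E(\Gamma)$ onto $E(\Delta)$ together with one extra pair.
The right side sorts them by this pair $\{a,b\}$, and the left side by its preimage $e$.

An isomorphism $\Gamma\sqcup\Gamma'\to\Delta$ is a choice of the two images $\Delta_1,\Delta_2$
and of isomorphisms $\Gamma\to\Delta_1$, $\Gamma'\to\Delta_2$. This is \eqref{adjP}.

In \eqref{adjD} both sides vanish unless $\Gamma$ is connected.
The left side counts pairs $(s,\varphi)$ with $\varphi:\Gamma+s\to\Delta$ an isomorphism,
and the right side counts pairs $(a,\psi)$ with $\psi:\Gamma\to\Delta-a$ an isomorphism.
Given $(s,\varphi)$, put $a=\varphi(*)$.
Removing a leg involves no choice,
so $\varphi$ restricts to an isomorphism $\psi:\Gamma\to\Delta-a$ with $\psi(s)=s_a$.
Given $(a,\psi)$, put $s=\psi^{-1}(s_a)$.
Performing the same move at $s$ and at $s_a$ extends $\psi$ to an isomorphism
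$\varphi:\Gamma+s\to\Delta$ with $\varphi(*)=a$.
This extension is unique.
Indeed, $w$ is the vertex of $*$;
in (E) the half-edges $x,y$ are the partners of $p,q$;
and in (L) $y$ is the half-edge at $w$ other than $*$ and $s$, and $x$ is its partner.
So the two constructions are mutually inverse.
\end{proof}

\subsection{The recursion relation}

\begin{Example}
Let $\Theta$ consist of two vertices of genus $0$ joined by three edges,
and let $\Delta=\Theta_e$, with legs $a,b$.
One may compute $K\Theta=3\Delta$, $|\Aut(\Theta)|=12$ and $|\Aut(\Delta)|=4$
to see that $\Delta$ has the same coefficient in $K\wcF_2$ and in $\wcF_{1,2}$.
With the pairing none of these numbers is needed:
\[
\langle K\wcF_2,\Delta\rangle=\langle\wcF_2,\Delta^{ab}\rangle=1=\langle\wcF_{1,2},\Delta\rangle.
\]
\end{Example}

The general case goes the same way.

\begin{Theorem}[{\cite[Theorem 2.1]{wz}}]\label{thm-cut}
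For stable $(g,n)$,
\begin{equation}\label{cut}
2K\wcF_{g,n}=(n+2)(n+1)\wcF_{g-1,n+2}
+\sum_{\substack{g_1+g_2=g\\ m_1+m_2=n+2}}m_1m_2\,\wcF_{g_1,m_1}\wcF_{g_2,m_2}.
\end{equation}
\end{Theorem}

\begin{proof}
Pair both sides with a graph $\Delta$.
By \eqref{adjK} and \eqref{one}, the left side counts the ordered pairs $(a,b)$ of distinct legs
for which $\Delta^{ab}$ is connected of type $(g,n)$.
This condition holds exactly when either $\Delta$ is connected of type $(g-1,n+2)$,
or $\Delta$ consists of two components $\Delta_1\ni a$ and $\Delta_2\ni b$
whose types $(g_1,m_1)$ and $(g_2,m_2)$ add up to $(g,n+2)$.
By \eqref{one}, the first term on the right counts the pairs of the first kind.
By \eqref{adjP} and \eqref{one}, the sum counts the pairs of the second kind.
\end{proof}

\begin{Lemma}[{\cite[Lemma 2.1]{wz}}]\label{lem-D}
If $(g,n)$ is stable, then $\cD\wcF_{g,n}=(n+1)\wcF_{g,n+1}$.
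\end{Lemma}

\begin{proof}
Both sides involve only connected graphs $\Delta$ of type $(g,n+1)$,
and this type is neither $(0,3)$ nor $(1,1)$.
For such $\Delta$, \eqref{adjD} and \eqref{one} give
$\langle\cD\wcF_{g,n},\Delta\rangle=\sum_{a\in L(\Delta)}1=n+1$.
\end{proof}

The unstable terms of \eqref{main} are symbols, to which \cite{wz} assigns the values
\[
\cD\wcF_{1}=\pd\wcF_1:=\wcF_{1,1},\qquad
\cD\wcF_{0,2}:=3\wcF_{0,3},\qquad
\cD\cD\wcF_{0,1}:=6\wcF_{0,3}.
\]
The terms $\cD\cD\wcF_1$ and $\cD\cD\wcF_{0,2}$ are obtained by applying $\cD$ to the first two,
and all other unstable terms are zero.
With these conventions and Lemma \ref{lem-D}, for every $(g,n)$ we have
\begin{equation}\label{DD}
\cD\wcF_{g,n}=(n+1)\wcF_{g,n+1},\qquad
\cD\cD\wcF_{g,n}=(n+1)(n+2)\wcF_{g,n+2}.
\end{equation}

\begin{Theorem}[{\cite[Theorem 2.2]{wz}}]\label{thm-main}
The recursion \eqref{main} holds for every stable $(g,n)$.
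In particular, for $g\geq2$,
\[
K\wcF_g=\frac12\biggl(\cD\pd\wcF_{g-1}+\sum_{r=1}^{g-1}\pd\wcF_r\,\pd\wcF_{g-r}\biggr).
\]
\end{Theorem}

\begin{proof}
Put $m_k=n_k+1$ in \eqref{cut} and use \eqref{DD}.
For $n=0$, note that $\cD=\pd$ on graphs without legs.
\end{proof}

\section{An Extension to Labelled Graphs}\label{sec3}

In this section we check that the same count proves the labelled recursion.

\subsection{Labelled graphs and their operators}

Fix $N\geq1$.
Every half-edge now carries a label in $\{1,\dots,N\}$, and isomorphisms preserve labels.
A connected graph has type $(g;\bl)$, where $\bl=(l_1,\dots,l_N)$,
if it has genus $g$ and $l_i$ legs labelled $i$ for each $i$.
The sums $\wcF_{g;\bl}$ and the pairing are defined as before, so \eqref{one} remains true.
We write $\wcF_g=\wcF_{g;\mathbf 0}$, and $\bu_i$ for the $i$-th unit vector.

The operator $K_{ij}$ sums $\Gamma_e$ over the edges whose two labels are $i$ and $j$.
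The operators $\pd_i$, $\gamma_i$ and $\cD_i=\pd_i+\gamma_i$ use the moves of \S\ref{sec-op}.
The leg $*$ gets the label $i$, the old half-edges keep their labels,
and in (E) and (L) we sum over all $N^2$ labellings of $x$ and $y$.
These are the operators of \cite[\S 3.1]{wz}.
In $\Delta^{ab}$ and $\Delta-a$ all surviving half-edges keep their labels.

\begin{Lemma}\label{lem-label}
Lemma \ref{lem-pair} holds for labelled graphs, with $K_{ij}$ in place of $K$
and $\cD_i$ in place of $\cD$, if the sum in \eqref{adjK} is restricted to pairs
with labels $i$ and $j$, and the sum in \eqref{adjD} to legs labelled $i$.
\end{Lemma}

\begin{proof}
For \eqref{adjK} and \eqref{adjP}, count only the bijections which preserve labels;
the edge $e$ then has the same labels as the pair $\{a,b\}$.
For \eqref{adjD}, suppose that $a$ has label $i$ and that $\psi$ preserves labels.
In the move (V) its unique extension $\varphi$ preserves labels.
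In (E) and (L) it does so for exactly one labelling of $x$ and $y$,
namely the one read off from $\varphi(x)$ and $\varphi(y)$.
\end{proof}

\subsection{The recursion relation with labels}

Let $(g;\bl)$ be stable.
Each graph in $\cD_j\wcF_{g;\bl}$ is connected of type $(g;\bl+\bu_j)$,
and every connected graph of this type has $l_j+1$ legs labelled $j$.
So Lemma \ref{lem-label} and \eqref{one} give the first of the following formulas,
and the second follows by applying it twice:
\begin{equation}\label{DDN}
\begin{split}
\cD_j\wcF_{g;\bl}&=(l_j+1)\wcF_{g;\bl+\bu_j},\\
\cD_i\cD_j\wcF_{g;\bl}&=(l_j+1)(l_i+1+\delta_{ij})\wcF_{g;\bl+\bu_i+\bu_j}.
\end{split}
\end{equation}
For unstable $(g;\bl)$ we read \eqref{DDN} as the definition of the left sides,
and we put $\pd_j\wcF_1=\cD_j\wcF_1$.
This agrees with the conventions of \cite{wz}.

\begin{Theorem}[{\cite[Theorems 3.1 and 3.2]{wz}}]\label{thm-N}
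For stable $(g;\bl)$ and all $i,j$,
\[
(1+\delta_{ij})K_{ij}\wcF_{g;\bl}=\cD_i\cD_j\wcF_{g-1;\bl}
+\sum_{\substack{g_1+g_2=g\\ \bp+\bq=\bl}}\cD_i\wcF_{g_1;\bp}\,\cD_j\wcF_{g_2;\bq}.
\]
\end{Theorem}

\begin{proof}
Pair both sides with $\Delta$.
The left side counts the ordered pairs $(a,b)$ of distinct legs,
labelled $i$ and $j$ respectively, for which $\Delta^{ab}$ is connected of type $(g;\bl)$.
A connected $\Delta$ contributes when its type is $(g-1;\bl+\bu_i+\bu_j)$,
and then it has $(l_j+1)(l_i+1+\delta_{ij})$ such pairs.
A division of $\Delta$ into two components $\Delta_1\ni a$ and $\Delta_2\ni b$ contributes
when their types are $(g_1;\bp+\bu_i)$ and $(g_2;\bq+\bu_j)$ with $g_1+g_2=g$ and $\bp+\bq=\bl$,
and then it gives $(p_i+1)(q_j+1)$ pairs.
By \eqref{DDN}, \eqref{adjP} and \eqref{one}, the right side gives the same numbers.
\end{proof}

\section{Realization by Feynman Rules}\label{sec4}

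In this section we pass from graphs to functions.
This step follows \cite[\S 4]{wz}, and we include it for completeness.

Let $F_g(t_1,\dots,t_N)$, $g\geq0$, be holomorphic functions,
and put $C_{ijk}=\pd_{t_i}\pd_{t_j}\pd_{t_k}F_0$.
Give a vertex of genus $g$ with half-edges labelled $i_1,\dots,i_m$
the weight $\pd_{t_{i_1}}\cdots\pd_{t_{i_m}}F_g$,
and an edge labelled $i,j$ the weight $\kappa_{ij}=\kappa_{ji}$.
The product of the weights defines a linear and multiplicative map $\omega$ on labelled graphs.
Regarding $\omega(\Gamma)$ as a polynomial in the $\kappa_{ij}$ with $i\leq j$, we have
$\omega(K_{ij}\Gamma)=\pd_{\kappa_{ij}}\omega(\Gamma)$.
Put $\wF_g=\omega(\wcF_g)$ for $g\geq2$, and $\wF_1=F_1+\frac12\log\det\kappa$.

\begin{Corollary}[{\cite[Theorems 4.2 and 4.3]{wz}}]
Let $\kappa$ be an invertible symmetric matrix of functions of $t$,
not necessarily holomorphic, such that
\begin{equation}\label{kappa}
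\pd_{t_i}\kappa_{jk}=\sum_{l,m}\kappa_{jl}\kappa_{km}C_{ilm}.
\end{equation}
Write $D_{t_i}\pd_{t_j}f=\pd_{t_i}\pd_{t_j}f+\sum_{l,m}\kappa_{lm}C_{mij}\,\pd_{t_l}f$.
Then for $g\geq2$,
\[
(1+\delta_{ij})\,\pd_{\kappa_{ij}}\wF_g=D_{t_i}\pd_{t_j}\wF_{g-1}
+\sum_{r=1}^{g-1}\pd_{t_i}\wF_r\,\pd_{t_j}\wF_{g-r}.
\]
\end{Corollary}

\begin{proof}
Differentiating the weight of a vertex is the move (V),
and by \eqref{kappa} differentiating the weight of an edge is the move (E).
Hence $\omega(\pd_i\Gamma)=\pd_{t_i}\omega(\Gamma)$,
and \eqref{DDN} gives $\omega(\wcF_{r;\bu_j})=\pd_{t_j}\wF_r$ for $r\geq2$.
This also holds for $r=1$, where both sides equal
$\pd_{t_j}F_1+\frac12\sum_{l,m}\kappa_{lm}C_{jlm}$.

In $\gamma_i\wcF_{r;\bu_j}$, let $x$ and $y$ have labels $l$ and $m$.
On weights, the move (L) changes the label of the only leg from $j$ to $l$
and multiplies by $\kappa_{lm}C_{mij}$.
Relabelling the only leg does not affect automorphisms,
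so it turns $\wcF_{r;\bu_j}$ into $\wcF_{r;\bu_l}$.
Therefore $\omega(\cD_i\wcF_{r;\bu_j})=D_{t_i}\pd_{t_j}\wF_r$.
Now apply $\omega$ to Theorem \ref{thm-N} with $\bl=\mathbf 0$.
\end{proof}

The matrix $\kappa=(\bar\tau-\tau)^{-1}$, where $\tau$ is the Hessian of $F_0$,
satisfies \eqref{kappa} wherever it is defined.
For this choice the corollary is the holomorphic anomaly equation
in the form of \cite[\S 5]{wz}.

\end{document}
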